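\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\SO}{SO}
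\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Frame}{Fr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\title[Compact and semisimple model spaces]{Compact and semisimple model spaces in sub-Riemannian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify sub-Riemannian model spaces of arbitrary step with semisimple isometry group. These include all compact model spaces. Each is, in a unique way, a rolling sum of prime model spaces or the frame bundle of such a sum. Apart from an explicit list of exceptions, a classical Lie algebra with a given isotropy action belongs to a prime space exactly when finitely many inequalities between multiplicities hold. This settles all horizontal ranks $n\geq 11$, and the ranks $3\leq n\leq 10$ up to finitely many prime families of exceptional type. When the rank is large compared to the step, the compact prime families are indexed by weighted subgraphs of Young's lattice.
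\end{abstract}

\maketitle

\section{Introduction}
By the theorem of Killing and Hopf, a simply connected Riemannian manifold whose isometries act transitively on orthonormal frames is a euclidean space, a sphere or a hyperbolic space. Grong \cite{Gro} defined sub-Riemannian model spaces by imposing the same condition on frames of the horizontal bundle. His motivation was to find the spaces that should take the place of spheres and hyperbolic spaces, with Carnot groups playing the flat role.

The known classifications concern low step. Model spaces of step~$2$ and one family in step~$3$ were determined in \cite{Gro}, where examples of higher step were constructed by rolling space forms on each other. Berge and Grong \cite{BeGr} treated step and rank three, and discovered a compact example with isometry algebra $\fg_2$. See also \cite{AMS} for contact and free step~$2$ structures from the viewpoint of Cartan geometry. In all of these works the tangent cone is fixed first, and one then computes its deformations.

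We will instead start from the isometry group. Spheres and hyperbolic spaces are the Riemannian model spaces for which this group is semisimple, and we ask for all sub-Riemannian model spaces with the same property. No assumption is made on the step or on the tangent cone. For a horizontal bundle of rank $n\geq 3$, our results are the following.
\begin{enumerate}[\rm (i)]
\item Compact model spaces are semisimple. Every semisimple model space is a rolling sum of pairwise non-isometric \emph{prime} model spaces, or the frame bundle of such a sum. The factors are unique and can be prescribed freely. See Theorem~\ref{th:Factor}.
\item Let $\fg$ be a compact classical Lie algebra with an action of $\Ort(n)$ that has no nontrivial invariant ideal. Outside an explicit list of cases in which only the round sphere can arise, $\fg$ is the isometry algebra of a prime model space with this isotropy action if and only if
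$$\dim\Hom_{\Ort(n)}(\R^n,\fm)>\dim\fm^{\Ort(n)}$$
whenever $\fm$ is the $(-1)$-eigenspace of an $\Ort(n)$-invariant involution of~$\fg$. These model spaces then depend on exactly $\dim\Hom_{\Ort(n)}(\R^n,\fg)-\dim\fg^{\Ort(n)}$ parameters. This is our main result, Theorem~\ref{th:Main}.
\item The non-compact semisimple families are the real forms of the compact ones. Exceptional algebras do not occur for $n\geq 11$, and give at most finitely many prime families for $3\leq n\leq 10$. See Section~\ref{sec:Real}.
\item When the natural module of $\fg$ consists of tensors given by Young diagrams with fewer than $n/2$ rows, the inequalities become simple conditions on a weighted graph. For $n\geq\max\{11,2r+6\}$, this accounts for all compact model spaces of step~$r$. See Theorems~\ref{th:Young} and~\ref{th:Stable}.
\item In each rank there are infinitely many compact prime model spaces which, like the sphere, are determined by their isometry algebra, their isotropy action and a single constant. See Example~\ref{ex:Spheres}.
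\end{enumerate}
We do not treat rank two, and we do not list the exceptional families in low rank.

The main difficulty is to prove that a given invariant subbundle is bracket-generating when there is no bound on the step. We show that a generic choice of generators can be cut into pieces that remain in the generated Lie algebra. A piece either satisfies the equation of constant curvature, or produces two elements whose product as operators is zero. The second alternative forces the generated algebra to be a full classical algebra.

Some of these ideas have precedents in other subjects. Isolating single transitions inside a generated Lie algebra is standard in the control of rotating molecules, see e.g.~\cite{PLSBK}. The dimension count behind (ii) is of the kind used for generic stabilizers since \cite{AVE}, and condition $(*)$ in Section~\ref{sec:Young} is that of Le Bruyn and Procesi \cite{LBP} for simple representations of a doubled quiver. At one point we use Dynkin's classification of irreducible triples \cite{Dyn}.

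Section~\ref{sec:Prelim} recalls what we need about model spaces. In Section~\ref{sec:Factor} we reduce the classification to compact prime algebras. The generation result is proved in Section~\ref{sec:Vector} and the criterion in Section~\ref{sec:Main}. Section~\ref{sec:Young} contains the explicit families. Two results on representations are placed in Appendix~\ref{sec:App}.

\section{Preliminaries}\label{sec:Prelim}
\subsection{Notation}
Throughout, $n\geq 3$ and $m=\lfloor n/2\rfloor$. We write $V=\R^n$, with standard basis $e_1,\dots,e_n$, and $K=\Ort(n)$. The Lie algebra $\fk$ of $K$ is identified with $\wedge^2V$ by $v\wedge w\mapsto wv^{\intercal}-vw^{\intercal}$. The free Lie algebra on $V$ is denoted by $L(V)$. For a real $K$-module $\fm$, put
$$\nu(\fm)=\dim\Hom_K(V,\fm)-\dim\fm^K.$$
An involution $\varphi$ is an automorphism of order exactly two. Its eigenspaces in a module $\fm$ are written $\fm^{\varphi}$ and $\fm^{-\varphi}$.

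If $W$ is a Hermitian vector space, then $\so(W)$ and $\fsp(W)$ denote the subalgebra of $\su(W)$ commuting with some antiunitary map $J$, where respectively $J^2=1$ and $J^2=-1$. We call $\su(W)$, $\so(W)$ and $\fsp(W)$ \emph{the full algebras} on $W$.

\subsection{Model spaces}\label{sec:Model}
A simply connected, connected sub-Riemannian manifold $(M,D,g)$ with $D$ bracket-generating is \emph{a model space} if every linear isometry $D_x\to D_y$ is induced by a smooth isometry of $M$. We let $n$ be the rank of $D$. The following facts are from \cite[Sections~3, 5 and~6]{Gro}.

The Lie group $G=\Isom(M)$ acts freely and transitively on the orthonormal frames of $D$. A frame $f\colon V\to D_x$ identifies the stabilizer of $x$ with $K$. There is a unique $K$-equivariant lift of $f$ to a map $X\colon V\to\fg$ into the Lie algebra of $G$. We call it \emph{the canonical lift}; it defines the canonical partial connection. The subalgebra $\fh_M$ generated by $X(V)$ is an ideal. Either $\fg=\fh_M$ and the holonomy is $\SO(n)$, or $\fg=\fh_M\rtimes\fk$ and the holonomy is trivial.

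In the first case, \emph{the frame bundle} $\Frame(M)$ is again a model space. It is the universal cover of the identity component of $G$, with the left invariant structure in which the $X(e_a)$ are orthonormal.

Let $M_1,\dots,M_s$ be model spaces with isometry groups $G_i$ and canonical lifts $X^i$. \emph{The rolling sum} $M_1\boxplus\cdots\boxplus M_s$ is the universal cover of a component of $(G_1\times\cdots\times G_s)/K$, where $K$ is embedded diagonally. It carries the invariant structure defined by $(X^1,\dots,X^s)$, which need not be bracket-generating.

\section{Semisimple model spaces and rolling sums}\label{sec:Factor}
\subsection{Algebraic description}
We call a model space \emph{semisimple} if its isometry algebra is semisimple.

\begin{definition}
An $\Ort(n)$-algebra is a nonzero real semisimple Lie algebra $\fg$ with a continuous action of $K$ by automorphisms. We write $H(\fg)=\Hom_K(V,\fg)$, and let $Z(\fg)$ be the group of automorphisms commuting with $K$.
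\begin{enumerate}[\rm (i)]
\item An element $X\in H(\fg)$ is generating if $X(V)$ generates $\fg$. If such an element exists, then $\fg$ is admissible.
\item The algebra $\fg$ is prime if its only $K$-invariant ideals are $0$ and $\fg$.
\end{enumerate}
\end{definition}
A prime algebra is either simple, or a sum $\fs\oplus\fs$ of two simple ideals interchanged by the reflections in $K$. The generating elements form a Zariski open subset of $H(\fg)$, on which $Z(\fg)$ acts freely. Since all derivations are inner, $\fk$ acts through a unique homomorphism $j\colon\fk\to\fg$.

Let $X$ be generating. Then $X$ and $j$ are injective. Their images intersect trivially, as $-1\in K$ acts on them with opposite signs. Let $\tilde G$ be the simply connected group of $\fg$ and let $\tilde K$ be the compact connected subgroup with Lie algebra $j(\fk)$. We define
$$M(\fg,X)=\tilde G/\tilde K,$$
with the invariant sub-Riemannian structure for which the $X(e_a)$ project to an orthonormal frame.

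\begin{proposition}\label{prop:Dictionary}
\begin{enumerate}[\rm (a)]
\item $M(\fg,X)$ is a model space with isometry algebra $\fg$ and canonical lift $X$.
\item The semisimple model spaces are the spaces $M(\fg,X)$ and $\Frame(M(\fg,X))=\tilde G$.
\item Two spaces $M(\fg,X)$ and $M(\fg',X')$ are isometric if and only if some isomorphism $\fg\to\fg'$ takes $X$ to $X'$. The same holds for their frame bundles.
\end{enumerate}
\end{proposition}
\begin{proof}
The group $K$ acts on $\tilde G$ by automorphisms preserving $\tilde K$. This gives all linear isometries of the horizontal space at the base point, so $M(\fg,X)$ is a model space. An ideal of $\fg$ contained in $j(\fk)$ commutes with $X(V)$, hence is zero. So $\fg$ embeds in the isometry algebra, and both have dimension $\dim M+\dim\fk$. By uniqueness, $X$ is the canonical lift. Likewise, $\tilde G$ has canonical lift $X$ and isometry algebra $\fg\rtimes\fk$, which is semisimple.

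Conversely, if $M$ is semisimple, then so is the ideal $\fh_M$. Its simply connected group acts transitively on $M$, with stabilizer algebra $\fk$ or $0$. The stabilizer is connected because $M$ is simply connected. This proves (b).

An isometry between model spaces can be chosen to match any two given frames, and it then identifies the pairs $(\fh_M,X)$. In the other direction, an isomorphism taking $X$ to $X'$ is $K$-equivariant on generators, hence everywhere, and so it induces an isometry.
\end{proof}

We call $M(\fg,X)$ \emph{prime} if $\fg$ is prime. By (c), the spaces $M(\fg,X)$ with a given $\Ort(n)$-algebra correspond to the $Z(\fg)$-orbits of generating elements. If $\fg$ is compact and admissible, these orbits form a manifold of dimension $\nu(\fg)$, since $Z(\fg)$ is compact with Lie algebra $\fg^K$.

\subsection{Unique factorization}
\begin{theorem}\label{th:Factor}
\begin{enumerate}[\rm (a)]
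\item A rolling sum $M_1\boxplus\cdots\boxplus M_s$ of pairwise non-isometric prime model spaces is a semisimple model space.
\item Every semisimple model space is such a sum or the frame bundle of one. The factors are unique up to order and isometry.
\item A model space is compact if and only if it is semisimple and all of its factors are compact.
\end{enumerate}
\end{theorem}
\begin{proof}
An $\Ort(n)$-algebra is uniquely a sum $\fg=\fg_1\oplus\cdots\oplus\fg_s$ of prime ideals. We claim that $X=(X^1,\dots,X^s)$ is generating if and only if each $X^i$ is generating and the pairs $(\fg_i,X^i)$ are pairwise non-isomorphic.

Necessity holds because the graph of an isomorphism is a proper subalgebra. For sufficiency, extend $X$ to a homomorphism $L(V)\to\fg$. It projects onto each simple ideal $\fs$, with some kernel $I_\fs$. The kernels belonging to $\fg_i$ are distinct, form one $K$-orbit, and determine $(\fg_i,X^i)$. Hence all the $I_\fs$ are distinct, and $L(V)\to\fg$ is onto by Goursat's lemma. Statements (a) and (b) now follow from Proposition~\ref{prop:Dictionary} and Section~\ref{sec:Model}.

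If $M$ is compact, then so is $\Isom(M)$. The center of the ideal $\fh_M$ then commutes with $\fk$. It is also isomorphic to $\fh_M/[\fh_M,\fh_M]$, a quotient of the $\fk$-module $V$, so it vanishes. Hence $\fh_M$ and the isometry algebra are semisimple. The rest of (c) follows from Weyl's theorem that $\tilde G$ is compact when $\fg$ is compact semisimple.
\end{proof}

\subsection{Real forms and exceptional algebras}\label{sec:Real}
Let $\fg$ be an $\Ort(n)$-algebra. Being compact, $K$ preserves a Cartan decomposition of $\fg$. The corresponding compact form $\mathfrak u$ of $\fg\otimes\C$ is therefore also an $\Ort(n)$-algebra.

\begin{proposition}\label{prop:Real}
\begin{enumerate}[\rm (a)]
\item The algebra $\fg$ is admissible if and only if every prime ideal of $\mathfrak u$ is admissible.
\item If $n\geq 11$, then all simple ideals of a compact admissible algebra are classical.
\end{enumerate}
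\end{proposition}
\begin{proof}
The spaces $H(\fg)$ and $H(\mathfrak u)$ are real forms of $\Hom_K(V,\fg\otimes\C)$, in which generating $\fg\otimes\C$ over $\C$ is a Zariski open condition. So $\fg$ is admissible if and only if $\mathfrak u$ is. Generating elements for the prime ideals of $\mathfrak u$ can be rescaled to have distinct norms with respect to the Killing forms. They then generate $\mathfrak u$ together, by the proof of Theorem~\ref{th:Factor}.

For (b), the group $\SO(n)$ preserves each simple ideal and acts faithfully on the projection of $X(V)$ to it. The adjoint group of the ideal hence contains $(\mathbb Z/2)^{n-1}$. Elementary abelian $2$-subgroups of exceptional adjoint groups have rank at most~$9$, see \cite{Gri}.
\end{proof}

For fixed $n$, a semisimple Lie algebra has only finitely many actions of $K$ up to isomorphism. Exceptional algebras therefore contribute finitely many prime families in total. It remains to decide which compact classical prime algebras are admissible.

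\section{Lie algebras generated by vector operators}\label{sec:Vector}
\subsection{Vector operators and their links}
Let $j\colon\fk\to\su(W)$ be a finite dimensional unitary representation. \emph{A vector operator} is a linear map $X\colon V\to\su(W)$ with $[j(A),X(v)]=X(Av)$ for $A\in\fk$. Let $\fh_X$ be the algebra generated by $X(V)$. It is an ideal of $\fh'_X=\fh_X+j(\fk)$, and both are semisimple by the argument used for Theorem~\ref{th:Factor}~(c). We say that $X$ is \emph{irreducible} if $\fh'_X$ acts irreducibly on $W$.

Define the equivariant map $F_X\colon\fk\to\fh_X$ by $F_X(v\wedge w)=[X(v),X(w)]$. If $X\neq0$, invariance of the inner product on $\su(W)$ gives
\begin{equation}\label{eq:Pairing}
\langle F_X(v\wedge w),j(A)\rangle=\langle X(w),X(Av)\rangle=c\langle w,Av\rangle,\qquad c>0.
\end{equation}
In particular, $F_X$ is injective. We call $X$ \emph{round} if
\begin{equation}\label{eq:Round}
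[X(v),X(w)]=\rho\, j(v\wedge w)\qquad\text{for some }\rho\in\R .
\end{equation}
If $X\neq 0$ is round, then $\rho>0$ by \eqref{eq:Pairing}, so $j$ and $X$ define a representation of $\so(n+1)$ on $W$.

We recall some standard facts, see e.g.~\cite{GoWa}. Let $V_\lambda$ be the complex irreducible $\fk$-module with highest weight $\lambda=\sum_{i=1}^m\lambda_i\ve_i$. For $n$ even, let $\bar\lambda$ be obtained by changing the sign of $\lambda_m$. For $n$ odd, put $\bar\lambda=\lambda$. We call $\{\lambda,\bar\lambda\}$ \emph{the class} of $\lambda$. Taking duals and twisting by elements of $K$ preserve classes. The module $V\otimes V_\lambda$ is multiplicity free. Its highest weights, \emph{the neighbors} of $\lambda$, are the dominant weights among $\lambda\pm\ve_i$, together with $\lambda$ itself if $n$ is odd and $\lambda_m>0$.

Write $W_\lambda=V_\lambda\otimes M_\lambda$ for the isotypic components of $W$. Each class has an orthogonal projection onto $W_\lambda+W_{\bar\lambda}$. If $P\neq Q$ are two such projections, then
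$$PXP\qquad\text{and}\qquad PXQ+QXP$$
are vector operators. The nonzero operators of these two forms are \emph{the links} of $X$. The one or two classes involved in a link are its \emph{ends}. Thus $X$ is the sum of its links, and different links have different sets of ends.

\begin{lemma}\label{lemma:Link}
Let $Y$ be a link.
\begin{enumerate}[\rm (a)]
\item $F_Y(\fk)$ preserves every isotypic component of $W$.
\item Among the highest weights of $W$ belonging to ends of $Y$, let $\mu$ have the largest Casimir eigenvalue. Then $F_Y(\fk)$ preserves a submodule $U\cong V_\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the description of neighbors, $Y$ connects each highest weight to at most one highest weight, with a single exception. The exception is that $n$ is even, $\lambda_m=0$, and $\lambda$ is connected to both $\lambda+\ve_m$ and $\lambda-\ve_m$. Outside this case, each product $Y(v)Y(w)$ preserves the isotypic components. In this case, $F_Y$ has no component between $W_{\lambda+\ve_m}$ and $W_{\lambda-\ve_m}$, because $2\ve_m$ is not a weight of $\fk$. This proves (a).

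In the exceptional case $\lambda$ has smaller Casimir eigenvalue than $\lambda\pm\ve_m$. So $\mu$ is always connected to at most one weight $\lambda$. The block $W_\lambda\to W_\mu$ of $Y(v)$ has the form $y(v)\otimes a$, and the opposite block is minus its adjoint. On $W_\mu$, the operators $F_Y(A)$ therefore lie in $\End(V_\mu)\otimes aa^*$. Any eigenvector of $aa^*$ gives the required submodule.
\end{proof}

\subsection{Generic operators}
Let $\calH$ be a real vector space of vector operators on $W$ that contains the links of each of its elements. We say that $X\in\calH$ is \emph{generic} if $\dim\fh_X$ is maximal. This holds on an open dense subset.

\begin{lemma}\label{lemma:Generic}
If $X\in\calH$ is generic, then every link $Y$ of $X$ takes values in $\fh_X$.
\end{lemma}
\begin{proof}
Write $X_a=X(e_a)$ and $Y_a=Y(e_a)$. We first note that
\begin{equation}\label{eq:Normal}
\textstyle\sum_a[X_a,Y_a]=0.
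\end{equation}
Indeed, this sum commutes with $j(\fk)$, so it is block diagonal with respect to the classes. Its diagonal blocks vanish, because $PX_aY_aP=PY_aY_aP=PY_aX_aP$ for the projection $P$ of any class.

Let $\pi_t\colon L(V)\to\su(W)$ be the homomorphism extending $X+tY$, and let $\dot\pi$ be its derivative at $t=0$. The rank of $\pi_t$ is maximal at $t=0$, so $\dot\pi(\ker\pi_0)\subseteq\fh_X$. Hence the component of $\dot\pi$ in $\fm=\fh_X^\perp$ descends to a $1$-cocycle $\fh_X\to\fm$. By Whitehead's lemma there is $B\in\fm$ such that the $\fm$-component of $Y_a$ equals $[B,X_a]$ for all $a$. By \eqref{eq:Normal},
$$\sum_a|[B,X_a]|^2=\sum_a\langle Y_a,[B,X_a]\rangle=\Big\langle B,\sum_a[X_a,Y_a]\Big\rangle=0.\qedhere$$
\end{proof}

\subsection{Operators with round links}
The following representations of $\so(n+1)$, regarded as $\fk$-modules, will be the exceptions to our criterion.
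\begin{enumerate}[\rm (R1)]
\item $\wedge^p\C^{n+1}=\wedge^{p-1}\C^n\oplus\wedge^p\C^n$, for $1\leq p\leq n/2$.
\item The sum of the two half-spin modules, for $n$ even.
\item $V_{(a,\dots,a)}$ with $a>0$, for $n$ odd.
\end{enumerate}

\begin{lemma}\label{lemma:Round}
Let $X\neq0$ be irreducible, and assume that all of its links are round. Then $W$ is one of {\rm (R1)--(R3)}. Moreover, $X$ is round or $\fh'_X=\so(W)$.
\end{lemma}
\begin{proof}
A link vanishes on the classes that are not its ends. By \eqref{eq:Round}, every nontrivial class occurring in $W$ is therefore an end of every link.

Suppose that the trivial class occurs. By irreducibility it is an end of some link $Y$, whose other end must be the class of $\C^n$. So $W=M_0\oplus(\C^n\otimes M_1)$, and $Y$ is given by a map $a\colon M_0\to M_1$. As $Y$ is round, $aa^*$ is a nonzero scalar. A second link can exist only for $n=3$, and it then has the form $v\mapsto j(\star v)\otimes b$ with $b\in\End(M_1)$ Hermitian. Let $u\in M_1$ be an eigenvector of $b$, or any nonzero vector if there is no second link. Then $\C a^*u\oplus(\C^n\otimes u)$ is invariant. Hence $W=\C^{n+1}$ and $\fh'_X=\so(W)$.

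Suppose that the trivial class does not occur. Then all links have the same ends, so $X$ is its own only link and is round. Thus $W$ is an irreducible $\so(n+1)$-module containing at most two classes. If it contains two, then $PXP=0$ for both. Let $\Lambda$ be its highest weight and $w$ a highest weight vector.

For $n=2m+1$, the constituents of $W$ are given by the branching rule
$$\Lambda_1\geq\lambda_1\geq\Lambda_2\geq\cdots\geq\lambda_m\geq|\Lambda_{m+1}|.$$
If $\Lambda_{m+1}=0$, then having at most two constituents gives (R1). If $\Lambda_{m+1}\neq0$, then $X(e_n)w$ is a nonzero multiple of $w$. As $w$ is also a highest weight vector for $\fk$, we get $PXP\neq0$. There is then only one constituent, which gives (R3).

For $n=2m$, the rule is $\Lambda_1\geq\lambda_1\geq\cdots\geq\Lambda_m\geq|\lambda_m|$. If $\Lambda$ has integer coordinates, we again obtain (R1). Otherwise, apply the root vector of $-\ve_m$, which lies in $X(V)\otimes\C$, repeatedly to $w$. This gives highest weight vectors for $\fk$ of the weights $\Lambda-i\ve_m$, $0\leq i\leq2\Lambda_m$. The step from last coordinate $\frac12$ to $-\frac12$ stays within a class. So there is only one class, which gives (R2).
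\end{proof}

\subsection{The generated algebra}
\begin{proposition}\label{prop:Full}
If $X\in\calH$ is generic, irreducible and not round, then $\fh_X$ is a full algebra on $W$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:Generic}, we have $F_Y(\fk)\subseteq\fh_X$ for every link $Y$. If all links are round, it follows that $\fh_X=\fh'_X$, and this is $\so(W)$ by Lemma~\ref{lemma:Round}. We may thus fix a link $Y$ that is not round.

Let $\fa$ be a simple ideal of $\fk$, so that $\fa=\fk$ unless $n=4$. Let $\fe=\fe_\fa\subseteq\fh'_X$ be generated by $j(\fa)$ and $F_Y(\fa)=[j(\fa),F_Y(\fa)]$. The ideal of $\fe$ generated by $j(\fa)$ is all of $\fe$, so $\fe$ is semisimple. By Lemma~\ref{lemma:Link}, it preserves the isotypic components of $W$.

If $\fe_\fa=j(\fa)$, then $F_Y$ is a multiple of $j$ on $\fa$. If $n=4$ and this holds for both ideals, the Jacobi identity for $Y(e_1),Y(e_2),Y(e_3)$ shows that the two multiples agree. As $Y$ is not round, we conclude that $\fe_\fa\neq j(\fa)$ for at least one $\fa$.

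We claim that for each such $\fa$ there are two commuting copies of $\fsl_2(\C)$ in $\fe\otimes\C$, with neutral elements $x$ and $y$, such that
\begin{enumerate}[\rm (1)]
\item $xy=0$ on $W$,
\item the ideal of $\fe\otimes\C$ generated by $x+y$ contains $j(\fa)$,
\item $x+y$ has an eigenvalue on $W$ other than $\pm1$.
\end{enumerate}

\emph{Assume that $\fe$ is not simple.} Splitting $\fe$ into two nonzero ideals gives $j|\fa=j_1+j_2$, where $j_1$ and $j_2$ are nonzero commuting representations. They preserve the isotypic components of $W$, and on each of these the Casimir operator of $j|\fa$ is scalar. Consider an irreducible summand for $(j_1,j_2)$ in such a component, with highest weights $\alpha,\beta$ and Casimir eigenvalues $c_\alpha,c_\beta$. The Casimir operator of $j|\fa$ has mean eigenvalue $c_\alpha+c_\beta$ on this summand, and eigenvalue $c_\alpha+c_\beta+2\langle\alpha,\beta\rangle$ on its highest weight vector. Nonzero dominant weights of a simple algebra have positive inner product, so $\alpha=0$ or $\beta=0$. Hence $j_1(\fa)j_2(\fa)=0$.

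Let $x$ and $y$ be the images under $j_1$ and $j_2$ of the neutral element of a principal $\fsl_2(\C)$ in $\fa\otimes\C$. Then (1) and (2) hold. If (3) fails, then $\ad(x+y)$ has only eigenvalues $0,\pm2$ on $X(V)\otimes\C\cong\C^n$. But its largest eigenvalue there is $1$ for $n=4$ and at least $4$ for $n\geq5$. So $n=3$, the module $W$ is a multiple of $\C^2$, and $X(v)=j(\star v)\otimes b$ with $b$ Hermitian. Irreducibility makes $b$ a scalar and $X$ round, a contradiction.

\emph{Assume that $\fe$ is simple.} For $n=3,4$, the space $\Hom_\fk(\fa,\End V_\lambda)$ is spanned by the representation itself. Thus $F_Y(A)=j(A)b$ on $\fa$, with $b$ Hermitian and commuting with $j(\fk)$. Then $\fe$ is the sum of the ideals $j(\fa)p$, where $p$ runs over the spectral projections of $b$, and simplicity would give $\fe=j(\fa)$. Hence $n\geq5$ and $\fa=\fk$.

The $\fk$-module $\fe$ contains two different copies of $\fk$. It acts faithfully on the submodule $U$ of Lemma~\ref{lemma:Link}~(b). By Lemma~\ref{lemma:Dynkin}, it acts there as a full algebra, and $\dim U\geq10$. On classes that are not ends of $Y$, the subspace $F_Y(\fk)$ acts by zero, and hence so does $\fe$.

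Let $U'$ be a nontrivial irreducible $\fe$-summand of one of the remaining isotypic components. The Casimir eigenvalue of $\fk$ on $U'$ is at most that on $U$. The trace forms of $U$ and $U'$ on the simple algebra $\fe$ are proportional, so the same inequality holds for the Casimir eigenvalues of $\fe$. For a full algebra on $U$ with $\dim U\geq10$, the smallest nonzero Casimir eigenvalue is attained only by $U$ and $U^*$. So $W$ is a sum of copies of $U$, $U^*$ and trivial $\fe$-modules. Choose two root subalgebras $\fsl_2(\C)$ supported on orthogonal subspaces of $U$, each of dimension at most four. Their neutral elements satisfy (1) and (2). They also satisfy (3), as $x+y$ has a kernel. This proves the claim.

By Lemma~\ref{lemma:Zero}~(a), the elements $x$ and $y$ lie in the complexification of one simple ideal $\mathfrak b$ of $\fh'_X$. By (2), this ideal contains $j(\fa)$, and hence also $X(V)=[j(\fa),X(V)]$. So $\fh_X=\mathfrak b$ is simple and contains $j(\fa)$. This applies whenever $\fe_\fa\neq j(\fa)$, and otherwise $j(\fa)=F_Y(\fa)\subseteq\fh_X$. Thus $\fh_X=\fh'_X$ is simple and irreducible. It is full by (3) and Lemma~\ref{lemma:Zero}~(b).
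\end{proof}

\section{Prime model spaces with classical isometry algebra}\label{sec:Main}
\subsection{The criterion}
Let $\fg$ be a compact prime $\Ort(n)$-algebra of classical type. Thus $\fg=\fs$ or $\fg=\fs\oplus\fs$, where $\fs$ is simple and is a full algebra on its \emph{natural module} $W$. If $\fg=\so(8)$, we choose for $W$ an $8$-dimensional module whose isomorphism class is preserved by $K$. This is possible since $K$ has only two components.

We say that $\fg$ is \emph{round} if every $X\in H(\fg)$ satisfies \eqref{eq:Round}, with $\rho$ depending on $X$. A round algebra is admissible only if it is $\so(n+1)$ with the standard action, and its model spaces $M(\fg,X)$ are then the Riemannian spheres.

\begin{theorem}\label{th:Main}
Let $\fg$ be a compact prime $\Ort(n)$-algebra of classical type, with $n\geq3$. If $\fg$ is not round, the following are equivalent.
\begin{enumerate}[\rm (a)]
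\item $\fg$ is admissible, that is, it is the isometry algebra of a prime model space with the given isotropy action.
\item The principal isotropy group of $Z(\fg)$ on $H(\fg)$ is trivial.
\item $\nu(\fg^{-\varphi})>0$ for every involution $\varphi\in Z(\fg)$.
\end{enumerate}
In this case, the isometry classes of these model spaces form an open dense subset of $H(\fg)/Z(\fg)$, which is a manifold of dimension $\nu(\fg)$.

If $\fg$ is round, we still have {\rm (a)}$\Rightarrow${\rm (b)}$\Rightarrow${\rm (c)}, and {\rm (c)} can hold only if $H(\fg)=0$ or $W$ is one of {\rm (R1)--(R3)}.
\end{theorem}
A compact Lie group has finitely many conjugacy classes of involutions, so (c) is a finite list of inequalities.

\subsection{Involutions}
For $X\in H(\fg)$, let $X^\fs$ be its projection to the first copy of $\fs$. It is a vector operator on $W$. Since $X$ is equivariant under reflections, $X^\fs$ determines $X$, and $X^\fs$ is round if and only if $X$ satisfies \eqref{eq:Round}.

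The space $\calH=\{X^\fs:X\in H(\fg)\}$ contains the links of its elements. Indeed, it is cut out of the space of all vector operators by at most two conditions. The first is to commute with the map $J$ defining $\so(W)$ or $\fsp(W)$. The second, present when $\fg=\fs$, is equivariance under a reflection, which acts on $\fs$ through conjugation by a unitary or antiunitary map $R$. Both $J$ and $R$ commute with the projections of the classes.

\begin{lemma}\label{lemma:Involution}
Assume that no involution in $Z(\fg)$ fixes $X\in H(\fg)$. Then $X^\fs$ is irreducible. If in addition $\fh_{X^\fs}$ is a full algebra on $W$, then $X$ is generating.
\end{lemma}
\begin{proof}
Let $S\subseteq\Aut(\fg)$ be the compact group fixing $X(V)$ and $j(\fk)$ pointwise. It commutes with $\SO(n)$, and a reflection acts on it by an automorphism $\tau$ with $\tau^2=1$. The fixed group $S^\tau$ lies in $Z(\fg)$ and fixes $X$. It has no involution, so it is finite of odd order. If $\dim S>0$, then $\tau=-1$ on the Lie algebra of $S$. The identity component is then a torus whose elements of order two are fixed by $\tau$, which is impossible. So $S$ is finite, and $|S|\equiv|S^\tau|$ modulo~$2$. Hence $S$ contains no involution.

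Suppose that $X^\fs$ is reducible. Consider the real $*$-algebra of operators on $W$ commuting with $\fh'_{X^\fs}$, and with $J$ if present. It contains non-scalar elements, and hence a non-scalar unitary $u$ with $u^2=\pm1$. Conjugation by $u$, extended by the identity on a second copy of $\fs$, is an involution in $S$. So $X^\fs$ is irreducible.

Now let $\fh_{X^\fs}$ be full. Being irreducible, it equals $\fh'_{X^\fs}$. If it is smaller than $\fs$, then $\fs=\su(W)$ and $\fh_{X^\fs}$ is the fixed algebra of an involution, which again gives an involution in $S$. So $\fh_{X^\fs}=\fs$. If $X$ is not generating, then $\fg=\fs\oplus\fs$ and $X(V)$ generates the graph of an isomorphism $\theta$. This graph is its own normalizer, so it contains $j(\fk)$. Then $(A,B)\mapsto(\theta^{-1}B,\theta A)$ is an involution in $S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Main}]
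Write $H=H(\fg)$, $Z=Z(\fg)$ and $\mathfrak z=\fg^K$. For an involution $\varphi\in Z$ we have
$$\nu(\fg^{-\varphi})=\dim H^{-\varphi}-\dim\mathfrak z^{-\varphi}.$$
The implication (a)$\Rightarrow$(b) holds because generating elements have trivial stabilizer.

Assume (b), and let $\varphi$ be an involution. Choose $X\in H^\varphi$ whose stabilizer $T\subseteq Z$ has the least possible dimension and, subject to this, the fewest components. Let $N$ be the normal space at $X$ to the orbit $Z\cdot X$. By the slice theorem, the stabilizer of $X+Y$ for small $Y\in N$ is the stabilizer of $Y$ in $T$. So $T$ acts faithfully on $N$ by (b), and trivially on $N^\varphi$ by the choice of $X$. It therefore preserves $N^{-\varphi}$. It follows that $\varphi$ is central in $T$ and that $N^{-\varphi}\neq0$. Let $\mathfrak t$ be the Lie algebra of $T$. Since $H\cong N\oplus\mathfrak z/\mathfrak t$ as $T$-modules and $\mathfrak t^{-\varphi}=0$, we get $\nu(\fg^{-\varphi})=\dim N^{-\varphi}>0$. This proves (c).

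Assume (c). The elements of $H$ fixed by a conjugate of $\varphi$ form the image of $Z\times_{Z^\varphi}H^\varphi$, where $Z^\varphi$ is the centralizer of $\varphi$. This manifold has dimension $\dim H-\nu(\fg^{-\varphi})<\dim H$. So almost every $X\in H$ is fixed by no involution, and for such $X$ the operator $X^\fs$ is irreducible by Lemma~\ref{lemma:Involution}.

If $\fg$ is not round, then \eqref{eq:Round} defines a proper algebraic subset of $H$. We can thus also take $X^\fs$ generic and not round. By Proposition~\ref{prop:Full} and Lemma~\ref{lemma:Involution}, $X$ is generating, which proves (a). If $\fg$ is round and $H\neq0$, take $X\neq0$. The links of $X^\fs$ belong to $\calH$ and are hence round, so Lemma~\ref{lemma:Round} applies. The statement on isometry classes follows from Proposition~\ref{prop:Dictionary}.
\end{proof}

\section{Model spaces and Young diagrams}\label{sec:Young}
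\subsection{Three series of prime spaces}
Let $\mathcal Y_n$ be the graph whose vertices are the Young diagrams with fewer than $n/2$ rows, including the empty one. Two diagrams are joined, written $\lambda\sim\mu$, when they differ by one box. In this section, $V_\lambda$ denotes the real $K$-module of traceless tensors of shape $\lambda$. As $\fk$-modules, these are absolutely irreducible and pairwise non-isomorphic. The space $\Hom_K(V\otimes V_\lambda,V_\mu)$ is one-dimensional if $\lambda\sim\mu$ and zero otherwise.

Let $d=(d_\lambda)$ be non-negative integers on $\mathcal Y_n$, with finite support containing at least two diagrams. For $\F=\R,\C,\bbH$, let $\fg_\F(d)$ be respectively the orthogonal, special unitary and compact symplectic algebra of
$$\bigoplus_\lambda V_\lambda\otimes_\R\F^{d_\lambda}.$$
It is a compact prime $\Ort(n)$-algebra. Summing over edges in the first formula, define
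$$E=\sum_{\{\lambda,\mu\}}d_\lambda d_\mu,\qquad\delta=E-\frac12\sum_\lambda d_\lambda(d_\lambda+1).$$
Consider the following condition.
\begin{itemize}
\item[$(*)$] The support of $d$ is connected, and $d_\lambda\leq\sum_{\mu\sim\lambda}d_\mu$ for all $\lambda$. If the support has only two vertices, then both have multiplicity one.
\end{itemize}

\begin{theorem}\label{th:Young}
\begin{enumerate}[\rm (a)]
\item $\fg_\R(d)$ is admissible if and only if $(*)$ holds and the support is not a pair of columns $\{(1^{p-1}),(1^p)\}$ with $p\geq2$. Its model spaces have $E-\frac12\sum d_\lambda(d_\lambda-1)$ parameters.
\item $\fg_\C(d)$ is admissible if and only if $(*)$ holds and $\delta\geq0$. Its model spaces have $2E+1-\sum d_\lambda^2$ parameters.
\item $\fg_\bbH(d)$ is admissible if and only if $(*)$ holds and $\delta\geq1$. Its model spaces have $4E-\sum d_\lambda(2d_\lambda+1)$ parameters.
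\end{enumerate}
\end{theorem}
\begin{proof}
Let $\fg=\fg_\F(d)$. An element of $H(\fg)$ consists of one matrix in $\Hom_\F(\F^{d_\lambda},\F^{d_\mu})$ for each edge. An element of $\fg^K$ consists of one skew-Hermitian matrix for each vertex, subject to a trace condition if $\F=\C$. This gives the stated values of $\nu(\fg)$.

Unless $\fg=\so(8)$, the involutions $\varphi\in Z(\fg)$ are the conjugations by non-scalar isometries $u=\bigoplus\id\otimes u_\lambda$ with $u^2=\pm1$. Here $u$ is $\F$-linear, or antilinear if $\F=\C$. For $\so(8)$, these conjugations suffice for proving necessity. For sufficiency, note that $(*)$ leaves only the modules $\R\oplus\R^7$ with $n=7$ and $\R^3\oplus\R^5$ with $n=3$. In both cases $-1\in K$ acts with determinant $-1$. Its image in the outer automorphism group $S_3$ is then a transposition, so $Z(\fg)\subseteq\Ort(8)/\{\pm1\}$ and the description remains valid.

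Suppose first that $u$ is linear and $u^2=1$. Up to a scalar factor, this includes all linear $u$ when $\F=\C$. Let $d=\beta+\gamma$ be the multiplicities of its two eigenspaces. Then $\nu(\fg^{-\varphi})=q\dim_\R\F$, where, with $t_\lambda=\beta_\lambda/d_\lambda$ on the support,
\begin{align*}
q&=\sum_{\{\lambda,\mu\}}(\beta_\lambda\gamma_\mu+\beta_\mu\gamma_\lambda)-\sum_\lambda\beta_\lambda\gamma_\lambda\\
&=\sum_{\{\lambda,\mu\}}d_\lambda d_\mu(t_\lambda-t_\mu)^2+\sum_\lambda t_\lambda(1-t_\lambda)d_\lambda\Big(\sum_{\mu\sim\lambda}d_\mu-d_\lambda\Big).
\end{align*}
We claim that $q>0$ for all splittings with $\beta,\gamma\neq0$ if and only if $(*)$ holds. For necessity, take $\beta$ to be in turn the restriction of $d$ to a component of its support, the indicator function of a vertex, and $(1,1)$ when there are two vertices. Conversely, $(*)$ gives $q\geq0$. If $q=0$, then $t_\lambda$ is a constant in $(0,1)$ and $d_\lambda=\sum_{\mu\sim\lambda}d_\mu$ on the support. A vertex of least multiplicity then has exactly one neighbor in the support, which also has least multiplicity. So the support is an edge, and $d=(1,1)$ contradicts $0<t_\lambda<1$.

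The other involutions give the following values.
$$\begin{array}{c|c|c}
\F&u&\nu(\fg^{-\varphi})\\ \hline
\R&u^2=-1&\frac12E-\frac14\sum d_\lambda(d_\lambda-2)\\[2pt]
\C&\text{antilinear},\ u^2=-1&E+1-\frac12\sum d_\lambda(d_\lambda-1)\\[2pt]
\C&\text{antilinear},\ u^2=1&\delta+1\\[2pt]
\bbH&u^2=-1&2\delta
\end{array}$$
The first two are positive under $(*)$, since $(*)$ implies $2E\geq\sum d_\lambda^2$. The last two types exist for every $d$. So condition (c) of Theorem~\ref{th:Main} amounts to $(*)$ and the stated bounds on $\delta$.

If this condition holds and $\fg$ is round, then the natural module must be (R1). Hence $d=(1,1)$ is supported on a pair of columns, $\delta=-1$ and $\F=\R$. In that case $H(\fg)$ is spanned by the round operator on $\wedge^p\R^{n+1}$, which is generating exactly when $p=1$.
\end{proof}

\subsection{Compact model spaces of large rank}
\begin{theorem}\label{th:Stable}
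Let $M$ be a compact model space of step $r$ and rank $n\geq\max\{11,2r+6\}$. Then every prime factor of $M$ belongs to one of the families in Theorem~\ref{th:Young}.
\end{theorem}
\begin{proof}
Let $M(\fg,X)$ be a prime factor. Then $\fg$ is spanned by $j(\fk)$ and brackets of at most $r$ elements of $X(V)$. Each $\fk$-weight $\omega$ of $\fg$ therefore satisfies
$$\textstyle\sum_i|\omega_i|\leq\max\{r,2\}<m-2.$$
By Proposition~\ref{prop:Real}, $\fg$ is classical. Let $\fs$ and $W$ be as in Section~\ref{sec:Main}.

Suppose that $W$ has a highest weight $\lambda$ with $\lambda_m\neq0$. Then $|\lambda_i|\geq\frac12$ for all $i$. Changing an even number of signs in $\lambda$ gives other weights $\lambda'$ of $W$. If $\fs=\su(W)$, we change at least $m-1$ signs and take $\omega=\lambda-\lambda'$. Otherwise, we change two signs and take $\omega=\lambda+\lambda'$. In both cases, $\omega$ is a weight of $\fs$ violating the bound.

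So all highest weights of $W$ are Young diagrams with fewer than $m$ rows. The map $J$, if present, induces a real or quaternionic structure on each multiplicity space. Hence $\fs\cong\fg_\F(d)$ for some $\F$ and $d$, compatibly with the action of $\SO(n)$. No such diagram is its own neighbor, so $X^\fs$ is equivariant for the action of all of $K$ on $\fg_\F(d)$. The kernel of $L(V)\to\fs$ is thus $K$-invariant, which shows that $\fg=\fs$. The two actions of $K$ agree on the generators $X(V)$, so they coincide.
\end{proof}

\begin{example}\label{ex:Spheres}
Let $\lambda\sim\mu$ be any edge of $\mathcal Y_n$ that does not join two nonempty columns. By Theorem~\ref{th:Young}, there is a compact prime model space with isometry algebra $\so(V_\lambda\oplus V_\mu)$. It is unique up to scaling, since $H(\fg)$ is one-dimensional and $-1\in K$ acts on it by $-1$. The edge from the empty diagram to one box gives the Riemannian sphere. The edges between one-row diagrams give infinitely many others in each rank $n\geq3$, with $V_\lambda$ and $V_\mu$ the spaces of harmonic polynomials of two consecutive degrees. By Proposition~\ref{prop:Real}, each of them has a non-compact dual with isometry algebra $\so(\dim V_\lambda,\dim V_\mu)$, generalizing hyperbolic space.
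\end{example}

\begin{example}
Let $n\geq5$ and consider the $4$-cycle $(1)$, $(2)$, $(2,1)$, $(1,1)$. With all multiplicities equal to one, we have $\delta=0$. This gives an orthogonal family with four parameters and a unitary family with five, but no symplectic family. With all multiplicities equal to two, we have $\delta=4$ and all three types occur.
\end{example}

\appendix
\section{Technical results on irreducible subalgebras}\label{sec:App}
\subsection{Algebras containing two copies of $\fk$}
\begin{lemma}\label{lemma:Dynkin}
Let $n\geq5$, let $U$ be a nontrivial irreducible $\fk$-module, and let $\fe$ be a simple algebra with $\fk\subseteq\fe\subseteq\su(U)$. If the adjoint module $\fk$ occurs at least twice in $\fe$, then $\dim U\geq10$ and $\fe$ is a full algebra on $U$.
\end{lemma}
\begin{proof}
For an irreducible module $N$, the multiplicity of the adjoint module in $\End N$ is the number of nonzero Dynkin labels of its highest weight, by the formula of \cite{PRV}. For $n\geq5$, the nontrivial irreducible modules of dimension at most $9$ are vector or spin modules, and have one nonzero label. So $\dim U\geq10$.

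The triples $\fk\subsetneq\fe\subseteq\su(U)$ with $U$ irreducible under $\fk$ and $\fe$ simple but not full were classified by Dynkin \cite[Table~5]{Dyn}; see also the characteristic zero entries of \cite[Table~1]{Sei} and \cite[Table~3]{BuTe}. We need only the following feature of the entries with $\fk\cong\so(n)$, $n\geq5$. The algebra $\fe$ is classical, and its natural module $N$ is, as a $\fk$-module, either $\C^n\oplus\C$ or irreducible with a single nonzero Dynkin label. In both cases the adjoint module occurs only once in $\End N$, which contains $\fe\otimes\C$.
\end{proof}

\subsection{Elements with product zero}
\begin{lemma}\label{lemma:Zero}
Let $\fh\subseteq\su(W)$ be an irreducible subalgebra. Let $x$ and $y$ be the neutral elements of two commuting copies $\fs_1$ and $\fs_2$ of $\fsl_2(\C)$ in $\fh\otimes\C$. Assume that $xy=0$ on $W$.
\begin{enumerate}[\rm (a)]
\item The elements $x$ and $y$ belong to the same simple ideal of $\fh\otimes\C$.
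\item If $\fh$ is simple, then either $\fh$ is a full algebra on $W$, or all eigenvalues of $x+y$ on $W$ are $\pm1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $W=\bigotimes W_i$, $x=\sum x^i$ and $y=\sum y^i$ according to the simple ideals. For $i\neq k$, the component of $xy$ in $\fsl(W_i)\otimes\fsl(W_k)$ is $x^i\otimes y^k+y^i\otimes x^k=0$. If $x^i$ and $y^k$ were both nonzero, then $y^i$ would be a nonzero multiple of $x^i$. This is impossible, because $y^i$ commutes with $\fs_1$ and $x^i$ does not. Statement (a) follows.

(b) The elements $x$ and $y$ are linearly independent and lie in the real span of the coroots of a Cartan subalgebra. Every weight $\omega$ of $W$ satisfies
\begin{equation}\label{eq:Zero}
\omega(x)\omega(y)=0.
\end{equation}

\emph{Exceptional types.} Every quartic invariant of the Weyl group is a multiple of $|z|^4$. Hence $\sum_\omega\omega(z)^4=c|z|^4$ with $c>0$. Polarization gives
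$$3\sum_\omega\omega(x)^2\omega(y)^2=c\big(|x|^2|y|^2+2\langle x,y\rangle^2\big)>0,$$
contrary to \eqref{eq:Zero}.

For the classical types we use the standard coordinates $\ve_i$. We regard $p_i=(x_i,y_i)$ as points of a plane with the nondegenerate form $\langle(a,b),(a',b')\rangle=ab'+a'b$. The types $A_1$ and $A_2$ do not contain two commuting copies of $\fsl_2(\C)$, and we treat $A_3$ as $D_3$ and $C_2$ as $B_2$. Assume that $\fh$ is not full.

\emph{Type $A_{l-1}$, $l\geq5$.} Suppose that every weight has $l-1$ equal coordinates. Then the highest weight is $a\ve_1$ up to duality, and $a=1$ since $(a-1)\ve_1+\ve_2$ is a weight. This would make $\fh$ full. So, after a permutation, some weight has $\omega_1>\omega_2$ and $\omega_3>\omega_4$. With $\alpha=\ve_1-\ve_2$ and $\beta=\ve_3-\ve_4$, also $\omega-\alpha$, $\omega-\beta$ and $\omega-\alpha-\beta$ are weights. Taking the second difference of \eqref{eq:Zero} and permuting indices gives
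$$\langle p_a-p_b,p_c-p_d\rangle=0\qquad\text{for all distinct }a,b,c,d.$$
We may assume that $p_1,p_2,p_3$ are affinely independent. Then $p_4=\dots=p_l=:p$. The vectors $p-p_1$, $p-p_2$ and $p-p_3$ are pairwise orthogonal and span the plane, so one of them vanishes. Thus $x$ and $y$ are both constant outside the same two coordinates. The eigenvalues of a neutral element are symmetric about zero, and $l\geq5$. So, after reordering, both are multiples of $(1,-1,0,\dots,0)$, a contradiction.

\emph{Types $B_l$, $l\geq2$, and $C_l$, $D_l$, $l\geq3$.} As $\fh$ is not full, the same argument gives a weight with $\omega_1\omega_2\neq0$. In type $D_4$, we first use triality to make the coordinates of all weights integers. We then also arrange $\omega_3\omega_4=0$ by subtracting roots $\pm\ve_3\pm\ve_4$. Apply to $\omega$ the sign changes $s$ in the Weyl group, multiply \eqref{eq:Zero} by $s_1s_2$, and sum over $s$. This yields $\langle p_1,p_2\rangle=0$.

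By symmetry, all the $p_i$ are pairwise orthogonal. They span the plane, so exactly two are nonzero, say $p_1$ and $p_2$, and these are not isotropic. Now \eqref{eq:Zero} says that
$$x_1y_1\omega_i^2+x_2y_2\omega_k^2=0\qquad\text{for all weights $\omega$ and all }i\neq k.$$
Hence $x_1y_1=-x_2y_2$, and the coordinates of each nonzero weight have a common absolute value. Subtracting a root that changes some but not all coordinates shows that this value is $\frac12$. In particular, zero is not a weight. Together with $x_1y_2=-x_2y_1$, we obtain $x_2/x_1=-y_2/y_1=\pm1$.

On each weight, exactly one of $x$ and $y$ therefore vanishes, so $W=\ker x\oplus\ker y$. On the $\fs_1$-module $\ker y$, the neutral element $x$ has only the eigenvalues $\pm x_1$, which must then be $\pm1$. The same applies to $y$ on $\ker x$.
\end{proof}

\end{document}
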